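\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hoffman cocliques and divisible design graphs]
{A short proof of the Gavrilyuk--Kabanov theorem on Hoffman cocliques,
and its single exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gavrilyuk and Kabanov determined the parameters of a primitive strongly
regular graph that decomposes into a Hoffman coclique and a proper divisible
design graph. Their proof distinguishes eight spectral cases and uses
classification results for least eigenvalue $-2$ and $-3$. We give a short,
self-contained proof with two cases, using only elementary linear algebra and
the pigeonhole principle. It also shows that the original statement needs
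exactly one exception, the $3\times3$ grid.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a strongly regular graph with parameters $(v,k,\lambda,\mu)$
and least eigenvalue $s$. It is \emph{primitive} if it and its complement are
connected. A \emph{Hoffman coclique} is a coclique of size $vs/(s-k)$.

A $K$-regular graph, neither complete nor edgeless, is a \emph{divisible design
graph} with parameters $(mn,K,\lambda_1,\lambda_2;m,n)$ if its vertices can be
partitioned into $m$ \emph{classes} of size $n$ so that two distinct vertices
have $\lambda_1$ common neighbours when they are in the same class, and
$\lambda_2$ otherwise \cite{HKM}. It is \emph{proper} if $m,n\ge2$ and
$\lambda_1\ne\lambda_2$. These are the definitions used in \cite{GK}.

\begin{theorem}\label{main}
Let $\Gamma$ be a primitive strongly regular graph with parameters
$(v,k,\lambda,\mu)$ and least eigenvalue $s$. Suppose that $\Gamma$ has a
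Hoffman coclique $C$ such that the induced subgraph $\Delta=\Gamma\setminus C$
is a proper divisible design graph, with classes of size $n$. Then either
\begin{equation}\label{params}
v=\frac{(-s)(n^2-1)}{n+s},\qquad k=(-s)n,\qquad \lambda=\mu=(-s)(n+s),
\end{equation}
or $\Gamma$ is the $3\times3$ grid and $\Delta$ is a hexagon.
\end{theorem}

\subsection*{Previous work}
Kabanov \cite{K} constructed many graphs with such a decomposition, all with
the parameters of the complement of a symplectic graph. Gavrilyuk and Kabanov
\cite[Theorem~1.1]{GK} then stated that the hypotheses of Theorem~\ref{main}
always imply \eqref{params}. Theirs is the only earlier proof I know of. It
matches two descriptions of the spectrum of $\Delta$, one due to Haemers and
Higman \cite{HH} and one to Haemers, Kharaghani and Meulenberg \cite{HKM}. This
gives a table of eight cases. The cases are settled using multiplicity
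formulas, a trace inequality, estimates for the roots of quadratic equations
in $|C|$, and three outside results:
\begin{itemize}
\item Seidel's classification of strongly regular graphs with $s=-2$ \cite{S};
\item the list of parameter sets with $s=-3$, following Neumaier \cite{N};
\item a structure theorem for Deza graphs \cite{EFHHH}.
\end{itemize}

The statement in \cite{GK} omits the grid, and the exception is necessary.

\begin{example}
The $3\times3$ grid has vertex set $\{1,2,3\}^2$, two vertices being adjacent
when they agree in exactly one coordinate. It is primitive and strongly regular
with parameters $(9,4,1,2)$ and $s=-2$. The diagonal $\{11,22,33\}$ is a
coclique of size $3=vs/(s-k)$. The other vertices induce the hexagon
\[
12\sim13\sim23\sim21\sim31\sim32\sim12 .
\]
In a hexagon, two vertices in the same part of the bipartition have one common
neighbour, and two vertices in different parts have none. So it is a proper
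divisible design graph with parameters $(6,2,1,0;2,3)$; it is an instance of
\cite[Construction~4.1]{HKM}. But $\lambda\ne\mu$, so \eqref{params} fails for
every $n$.
\end{example}

The grid does arise in the proofs of \cite[Lemmas~3.5 and~3.7]{GK}, where it is
mistakenly said to have no such decomposition. (All references to \cite{GK} are
to the arXiv version; I have not compared the journal text.)

\subsection*{What is new}
The first contribution is the proof. We keep the idea of \cite{GK} of comparing
two descriptions of $\Delta$, but we compare eigenvectors rather than lists of
eigenvalues. There are then two cases. One gives \eqref{params} in a few lines,
and the other gives the grid. None of the tools that settle the eight cases in
\cite{GK} is needed, and the little we use from \cite{HH,HKM} is proved in
Section~\ref{setup}.

The second contribution is the corrected statement: under exactly the
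hypotheses of \cite{GK}, their conclusion holds for every graph except the
grid. Section~\ref{cons} shows that their structural description of $\Gamma$
and their corollary on prime powers also follow directly.

\section{Setup}\label{setup}

Assume the hypotheses of Theorem~\ref{main}. Let $\Delta$ have parameters
$(mn,K,\lambda_1,\lambda_2;m,n)$ and classes $X_1,\dots,X_m$. Put $c=|C|$ and
$t=-s$. We write $J$ for an all-ones matrix, $\one$ for an all-ones vector, and
$\one_X$ and $e_x$ for the characteristic vectors of a set $X$ and a vertex $x$.

We use only the following basic facts about primitive strongly regular graphs
\cite[Section~1.1]{BV}. The adjacency matrix $A$ of $\Gamma$ has eigenvalues
$k>r>-t$, with $r>0$ and $t>1$. Moreover $\mu\ge1$, and
\begin{equation}\label{srg}
\lambda-\mu=r-t,\qquad k-\mu=rt,\qquad A^2=(r-t)A+rtI+\mu J .
\end{equation}

\subsection*{The valency of $\Delta$}
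As is well known, every vertex of $\Delta$ has exactly $t$ neighbours in $C$.
Indeed, $w=\one_C-\frac cv\one$ satisfies $w^T(A+tI)w=tc-(k+t)c^2/v=0$. Since
$A+tI$ is positive semidefinite, $(A+tI)w=0$, that is, $(A+tI)\one_C=t\one$.

Hence $K=k-t$, and $t\ge2$ and $r=t+\lambda-\mu\ge1$ are integers. Also
\begin{equation}\label{Kr}
K>r .
\end{equation}
For $r\ge2$ this follows from $K-r=(\mu-1)+(r-1)(t-1)$. For $r=1$ it holds
because $K\le1$ would give $\lambda_1=\lambda_2=0$.

\subsection*{Two types of eigenvectors {\normalfont(cf.\ \cite[Theorem~2.4]{HH})}}
Write $A=\left(\begin{smallmatrix}0&N\\N^T&B\end{smallmatrix}\right)$, where
$B$ is the adjacency matrix of $\Delta$. Then $N\one=k\one$ and
$N^T\one=t\one$. The blocks of the matrix equation in \eqref{srg} are
\begin{align}
NN^T&=rtI+\mu J,\label{NNT}\\
NB&=(r-t)N+\mu J,\label{NB}\\
N^TN&=(rI-B)(B+tI)+\mu J.\label{NTN}
\end{align}
Let $u\perp\one$ be an eigenvector of $B$ with eigenvalue $\theta$. Then
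\eqref{NB} gives $\theta Nu=(r-t)Nu$, and \eqref{NTN} gives
$N^TNu=(r-\theta)(\theta+t)u$. So $u$ is of one of two types:
\begin{align*}
\text{type I:}&\quad \theta\in\{r,-t\}\ \text{ and }\ Nu=0;\\
\text{type II:}&\quad \theta=r-t\ \text{ and }\ N^TNu=rt\,u .
\end{align*}

\subsection*{Two invariant subspaces {\normalfont(cf.\ \cite[Lemma~2.1]{HKM})}}
Let $U$ be the space of real vectors on $\Delta$ that sum to zero on each
class. Let $W$ be the space of those that are constant on each class and have
total sum zero. Then $\one^\perp=U\oplus W$ and $\dim W=m-1$. Let $P$ be the
$(0,1)$-matrix with $P_{xy}=1$ exactly when $x$ and $y$ lie in the same class.
By definition, $B^2=(K-\lambda_1)I+(\lambda_1-\lambda_2)P+\lambda_2J$. Thus
$B^2$ acts as the scalar
\[
a:=K-\lambda_1\ \text{ on }U,\qquad\quad
b:=a+n(\lambda_1-\lambda_2)\ \text{ on }W .
\]
As $\Delta$ is proper, $a\ne b$. So $U$ and $W$ are the eigenspaces of $B^2$
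on the $B$-invariant space $\one^\perp$. Each of them is therefore
$B$-invariant and, $B$ being symmetric, is spanned by eigenvectors of $B$.
Below, ``eigenvector'' always means eigenvector of $B$.

\section{Proof of Theorem~\ref{main}}

\subsection*{Case 1: $a\ne(r-t)^2$}
All eigenvectors in $U$ are of type I. If only one of the eigenvalues $r,-t$
occurred on $U$, then $B$ would act on $U$ as that scalar. This is impossible:
for distinct $x,y$ in one class, the $x$-entry of $B(e_x-e_y)$ is $0$ or $-1$,
whereas $r\ge1$ and $-t\le-2$. So both occur, and $r^2=a=t^2$. Hence
\[
r=t,\qquad \lambda=\mu=k-t^2 .
\]

Since $b\ne a=t^2$, all eigenvectors in $W$ are of type II. Thus $N^TN$ acts as
$0$ on $U$, as $t^2$ on $W$ and as $kt$ on $\one$, so $N$ has rank $m$. By
\eqref{NNT}, $NN^T$ is positive definite, so $N$ has rank $c$. Therefore $c=m$.
Counting the edges between $C$ and $\Delta$ gives $ck=mnt$, so
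\[
k=tn,\qquad \lambda=\mu=t(n-t).
\]
Finally, row sums in \eqref{srg} give $k^2=t^2+\mu v$, so $v=t(n^2-1)/(n-t)$.
This is \eqref{params}.

\subsection*{Case 2: $a=(r-t)^2$}
Now $\lambda_1=K-a=\mu+rt-t-(r-t)^2$. For distinct $x,y$ in one class, let
$\gamma(x,y)$ be the number of their common neighbours in $C$. It equals
$\lambda-\lambda_1$ or $\mu-\lambda_1$, and $\lambda=\mu+r-t$, so
\begin{equation}\label{gamma}
0\le\gamma(x,y)\le\max(r,t)-rt+(r-t)^2 .
\end{equation}
In particular $r\ne t$, since $t-t^2<0$.

\smallskip
\emph{Step 1: some pair has $\gamma(x,y)\ge1$.}
As $b\ne(r-t)^2$, all eigenvectors in $W$ are of type I. Only one of $r,-t$ can
have square $b$, so $B$ acts on $W$ as a scalar $\theta$, and $\theta\le r<K$
by \eqref{Kr}. Fix a vertex of $X_1$, and let $h_j$ be the number of its
neighbours in $X_j$. Evaluating
$B(\one_{X_1}-\one_{X_j})=\theta(\one_{X_1}-\one_{X_j})$ at this vertex gives
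$h_1-h_j=\theta$ for all $j\ge2$. So $h_2=\dots=h_m$. This common value is not
$0$, for otherwise $K=h_1=\theta$. Hence $K\ge m-1$ and $k=K+t>m$. The $k$
neighbours of a vertex of $C$ all lie in $\Delta$, so two of them, say $x$ and
$y$, lie in the same class.

\smallskip
\emph{Step 2: $r=1$ and $t=2$.}
For this pair, the vector $u=e_x-e_y\in U$ satisfies
\[
\|Nu\|^2=2t-2\gamma(x,y)<2rt=rt\,\|u\|^2 .
\]
So $U$ is not spanned by eigenvectors of type II, and it contains one of
type~I. Hence $(r-t)^2=a\in\{r^2,t^2\}$. This means that
$\{r,t\}=\{\delta,2\delta\}$ for some $\delta>0$. Now \eqref{gamma} gives
\[
1\le\gamma(x,y)\le2\delta-\delta^2=1-(\delta-1)^2 .
\]
So $\delta=1$. As $t\ge2$, we have $r=1$ and $t=2$.

\smallskip
\emph{Step 3: $\Gamma$ is the grid.}
We have $\mu=k-2$, and row sums in \eqref{NNT} give $2k=2+(k-2)c$, that is,
$(k-2)(c-2)=2$. Since $k-2=K\ge2$ by \eqref{Kr}, we get $k=4$, $c=3$, $\mu=2$
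and $\lambda=1$. So $\Delta$ is $2$-regular on $ck/t=6$ vertices. It is
connected, because all eigenvalues of $B$ on $\one^\perp$ are at most $r<K$.
Thus $\Delta$ is a hexagon.

As $\lambda=1$, the four neighbours of a vertex of $C$ induce two disjoint
edges, which must be opposite edges of the hexagon. As $\mu<k$, the three
vertices of $C$ give three different pairs of opposite edges, hence all such
pairs. This determines $\Gamma$ up to isomorphism, and it is the graph of the
Example. \qed

\section{Consequences}\label{cons}

The proof also gives the following results of
\cite[Lemma~3.11, Theorem~4.4 and Corollary~1.2]{GK}, with the grid excluded.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{main}, put $t=-s$, and suppose that
$\Gamma$ is not the $3\times3$ grid.
\begin{enumerate}
\item The parameters of $\Delta$ are
\begin{gather*}
m=\frac{t(n-1)}{n-t},\qquad K=t(n-1),\\
\lambda_1=t(n-t-1),\qquad \lambda_2=\frac{t(n-1)(n-t)}{n}.
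\end{gather*}
\item All vertices of a class $X_i$ have the same set $S_i$ of neighbours in
$C$. The sets $S_1,\dots,S_m$ are the blocks of a symmetric
$2$-$(m,\,t,\,t(n-t)/n)$ design on $C$.
\item If $t$ is a prime power, then $q=n/t$ is a prime power, and $n=q^d$,
$t=q^{d-1}$ for some integer $d\ge2$. In this case $\Gamma$ has the parameters
of the complement of the symplectic graph $\mathsf{Sp}(2d,q)$, namely
\[
v=\frac{q^{2d}-1}{q-1},\qquad k=q^{2d-1},\qquad \lambda=\mu=q^{2d-2}(q-1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We are in Case 1. So $c=m$, $k=tn$, $a=t^2$, $b=(r-t)^2=0$, and $N$ vanishes
on $U$.

(1) Use $v=m(n+1)$, $K=k-t$, $\lambda_1=K-a$ and
$\lambda_2=\lambda_1+(a-b)/n=\lambda_1+t^2/n$.

(2) For $x,y\in X_i$ we have $N(e_x-e_y)=0$, so $S_i$ is well defined. There
are $m$ such sets, each of size $t$, on $c=m$ points. Two points of $C$ have
$\mu$ common neighbours, so they lie together in $\mu/n=t(n-t)/n$ of the sets.

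(3) Let $t$ be a power of the prime $p$. Since $\lambda_2-\lambda_1=t^2/n$ is
an integer, $n=p^\alpha$ for some $\alpha$. Since $\mu>0$, we have $n>t$, so
$q=p^\beta$ with $1\le\beta<\alpha$. Now $m=(p^\alpha-1)/(p^\beta-1)$ is an
integer, so $\beta$ divides $\alpha$. Take $d=\alpha/\beta$ and substitute in
\eqref{params}.
\end{proof}

\end{document}
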